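\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\E}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\M}{\mathcal M}
\newcommand{\nod}{\mathcal N}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\theoremstyle{definition}
\newtheorem{defn}[theo]{{\sc Definition}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Direction distribution: a short proof]{A short proof of the direction distribution law for nodal components of random band-limited functions}
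\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a smooth vector field with finitely many zeros on a closed Riemannian surface. Eswarathasan and Wigman proved that the numbers of $V$-tangencies of the nodal components of a random band-limited function have a universal limit distribution, whose support is the set of positive even integers. We give a short proof of this theorem. The components are counted by integrating the reciprocal area of a nodal domain over the surface. A second moment computation then suffices, with no ergodic theorem and no quantitative stability estimates. The support is found by perturbing a single Bessel function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal components of random functions}

Let $f$ be a smooth real function on a surface. The connected components of $\{f=0\}$ are its \emph{nodal components}, and those of $\{f\ne0\}$ are its \emph{nodal domains}. Nazarov and Sodin \cite{NS09,NS16} proved a law of large numbers for the number of nodal components of a Gaussian random function. Their method was later adapted to count by topological type \cite{SW}, by volume \cite{BW}, and, in the work of Eswarathasan and Wigman \cite{EW}, by the number of tangencies to a vector field. This paper gives a simpler proof of the main theorem of \cite{EW}.

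\subsection{Random band-limited functions}

Let $(\M,g)$ be a smooth compact Riemannian surface without boundary. Let $\{\varphi_j\}$ be a real orthonormal basis of $L^2(\M)$ with $\Delta\varphi_j+t_j^2\varphi_j=0$ and $t_j\ge0$. Fix $\alpha\in[0,1]$, and put
\[
\Lambda_T=\begin{cases}\{j:\ \alpha T<t_j<T\},&\alpha<1,\\ \{j:\ T-\eta(T)<t_j<T\},&\alpha=1,\end{cases}
\]
where $\eta(T)\to\infty$ and $\eta(T)=o(T)$. The \emph{random band-limited function} is
\[
f_T=\Big(\frac{\vol(\M)}{\#\Lambda_T}\Big)^{1/2}\sum_{j\in\Lambda_T}c_j\varphi_j,
\]
with independent standard Gaussian $c_j$. The prefactor has no effect on the nodal set. Throughout, $T$ is assumed to be sufficiently large.

Let $\rho_\alpha$ be the uniform probability measure on the annulus $\{\alpha\le|\xi|\le1\}\subseteq\R^2$, or on the unit circle if $\alpha=1$. The scaling limit of $f_T$ is the smooth centred stationary Gaussian field $\gfr=\gfr_\alpha$ on $\R^2$ with
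\[
\E[\gfr(u)\gfr(v)]=\int e^{i\langle u-v,\xi\rangle}\,d\rho_\alpha(\xi).
\]

\subsection{Direction distribution and statement of the principal result}

Rudnick and Wigman \cite{RW} studied the number of nodal points with a given direction on the torus. Following \cite{EW}, for a smooth vector field $V$ on $\M$ and a nodal component $\gamma$ of $f$ we set
\[
\tau_V(\gamma)=\#\{x\in\gamma:\ V(x)\ne0,\ Vf(x)=0\}\in\Nb:=\Z_{\ge0}\cup\{\infty\}.
\]
For $S\subseteq\Nb$, let $\nod_V(f,S)$ be the number of components with $\tau_V(\gamma)\in S$, and let $\nod(f)=\nod_V(f,\Nb)$ be the number of all components. The \emph{direction distribution measure} is
\[
\mu_{f,V}(S)=\nod_V(f,S)/\nod(f),
\]
with $\mu_{f,V}=\delta_0$, say, if $f$ has no zeros. We write $\Dc(\mu,\mu')=\sup_S|\mu(S)-\mu'(S)|$ for the total variation distance.

\begin{theo}[{Cf. \cite[Theorem 1.1]{EW}}]\label{thm:main}
For each $\alpha\in[0,1]$ there is a probability measure $\mu_\alpha$, depending only on $\alpha$ and with support exactly $2\Z_{>0}$, that has the following property. If $V$ is a smooth vector field on $\M$ whose zero set is finite, or more generally has area zero, then for every $\epsilon>0$,
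\[
\lim_{T\to\infty}\prob\big(\Dc(\mu_{f_T,V},\mu_\alpha)>\epsilon\big)=0.
\]
\end{theo}

\section{Outline of the proof and discussion}

\subsection{Counting version of Theorem \ref{thm:main}}

We begin by writing down the limit. For $F\in C^\infty(\R^2)$ with $F(0)\ne0$, let $D(F)$ be the nodal domain containing the origin, and let $|D(F)|$ be its area. When $D(F)$ is bounded, let $\Gamma(F)$ be its outer boundary. In the plane we abbreviate $\tau_{\partial_1}$, the number of horizontal tangencies, to $\tau$. Define a measure on $\Nb$ by
\begin{equation}\label{eq:nu}
\nu_\alpha(S)=\E\left[\frac{\one\{D(\gfr)\text{ is bounded and }\tau(\Gamma(\gfr))\in S\}}{|D(\gfr)|}\right].
\end{equation}

\begin{theo}\label{thm:count}
Let $\alpha$ and $V$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item We have $\nu_\alpha(\{k\})>0$ if and only if $k\in2\Z_{>0}$.
\item The measure $\nu_\alpha$ is finite, and for every $S\subseteq\Nb$,
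\[
\lim_{T\to\infty}\E\left|\frac{\nod_V(f_T,S)}{T^2\vol(\M)}-\nu_\alpha(S)\right|=0.
\]
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:count}]
Let $\mu_\alpha=\nu_\alpha/\nu_\alpha(\Nb)$. This is a probability measure with support $2\Z_{>0}$. Part (2) for $S=\{k\}$ and $S=\Nb$ shows that $\mu_{f_T,V}(\{k\})\to\mu_\alpha(\{k\})$ in probability. Hence
\[
\E\,\Dc(\mu_{f_T,V},\mu_\alpha)=\sum_k\E\big(\mu_\alpha(\{k\})-\mu_{f_T,V}(\{k\})\big)_+\to0
\]
by dominated convergence, the $k$th term being at most $\mu_\alpha(\{k\})$.
\end{proof}

\subsection{Outline of the proof}

Spread the unit mass of each short nodal component uniformly over the nodal domain just inside it. Up to an error bounded in terms of the nodal length, $T^{-2}\nod_V(f_T,S)$ then becomes the integral over $\M$ of a function $W_T(x)$ that depends only on $f_T$ within distance $O(1/T)$ of $x$. Taylor's formula gives a uniform bound for $\E[W_T(x)^{3/2}]$. At two distinct points, the values of $W_T$ converge in law to independent copies of one random variable. These two facts imply that the integral converges to a constant (\S\S\ref{sec:local}--\ref{sec:global}).

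For the support, we start from the wave $J_1(r)\sin\theta$, which has a half-disc as a nodal domain. A small perturbation puts any odd number of tangencies on the flat side and leaves one at the top (\S\ref{sec:support}).

\subsection{Discussion: relation to earlier work}

The proof in \cite{EW}, the only earlier one that we know of, follows the scheme of Nazarov and Sodin. It first treats $\gfr$ in large discs, using the ergodic theorem and an integral-geometric sandwich. It transfers the result to $\M$ by a coupling, for which it shows quantitatively that few components have a nearly degenerate tangency. It then glues the local results with a second sandwich and an Egorov-type theorem. Escape of mass is excluded separately. For $\alpha=1$, the support is found with the Whitney and Lax--Malgrange approximation theorems, as in \cite{CS}.

None of these steps is needed here. We also do not assume the Nazarov--Sodin law for $f_T$, which is the case $S=\Nb$ of Theorem \ref{thm:count}. The results on random fields that we quote are listed in \S\ref{sec:background}, and none of them concerns the number of components. We do not address the further results of \cite{EW} on general stationary fields and arithmetic random waves.

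Several of the ideas have precedents. Counting by reciprocal size is the classical way to compute the number of clusters per vertex in percolation \cite[Chapter 4]{Gr}. Nazarov and Sodin remark in \cite[\S1.1.3]{NS16} that their constant is the expected reciprocal volume of the domain containing the origin. They also control small components through negative moments of the field and its gradient. Decorrelation at two independent base points was used by Gass \cite{Ga} for the nodal volume. For convergence in law as a tool in random topology, see Lerario and Stecconi \cite{LS}, and Sartori \cite{Sa}, who likewise discards long components by means of the nodal length. Deducing positivity from one example is the barrier method of \cite{NS09}. Sarnak and Wigman \cite{SW} built their examples by perturbing another singular nodal set, the square grid.

What we add is the use of the reciprocal area directly on $\M$ to prove the limit law, which Lemma \ref{lem:disc} makes possible, and the half-disc construction.

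\section{The scaled random fields}

\subsection{Some preliminaries}\label{sec:background}

We give $C^\infty(\R^2)$ the topology of locally uniform convergence of all derivatives, which makes it a Polish space. Let $B(r)$ be the open disc of radius $r$ about the origin, and let $\ell$ denote length. Constants $C$ depend only on $\M$ and the ensemble.

For $x\in\M$ choose an isometry $I_x:\R^2\to T_x\M$, with $I_xe_1=V(x)/|V(x)|$ if $V(x)\ne0$. Put
\[
\phi_{x,T}(u)=\exp_x(I_xu/T),\qquad f_{x,T}=f_T\circ\phi_{x,T}\in C^\infty(\R^2).
\]
We use four standard results.

\smallskip
\emph{Local Weyl law} (\cite{Ho,CH}; see \cite[\S2.1]{SW} or \cite[\S1.2]{Ga}). As $T\to\infty$,
\begin{equation}\label{eq:weyl}
\E[f_{x,T}(u)f_{x,T}(v)]\to\E[\gfr(u)\gfr(v)]
\end{equation}
together with all derivatives in $u,v$, uniformly for $x\in\M$ and bounded $u,v$. Moreover,
\begin{equation}\label{eq:off}
\E[f_T(x)f_T(y)]\to0\quad\text{uniformly on compact subsets of }\{x\ne y\}.
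\end{equation}
Both follow from H\"ormander's asymptotics for the spectral function, whose remainder $O(T)$ is $o(\#\Lambda_T)$.

\smallskip
\emph{Bulinskaya's lemma} \cite[Proposition 6.11]{AW}. A $C^1$ random map from an open subset of $\R^2$ to $\R^3$, whose values have locally uniformly bounded densities, almost surely has no zeros.

\smallskip
\emph{Kac--Rice formula} \cite[Theorem 6.8]{AW}. Let $f$ be a smooth centred Gaussian field on $\M$ of positive variance, for which $0$ is almost surely a regular value. Then
\[
\E\,\ell(f^{-1}(0))=\int_\M\frac{\E\big[|\nabla f(x)|\ \big|\ f(x)=0\big]}{\sqrt{2\pi\E[f(x)^2]}}\,dx.
\]

\emph{Support of a Gaussian measure} \cite[Theorem 3.6.1]{Bo}. The support $\Sc\subseteq C^\infty(\R^2)$ of the law of $\gfr$ is the closure of its Cameron--Martin space. The latter consists of the functions $\int e^{i\langle u,\xi\rangle}a(\xi)\,d\rho_\alpha(\xi)$ with $a\in L^2(\rho_\alpha)$ and $a(-\xi)=\overline{a(\xi)}$.

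\subsection{First consequences}

\begin{defn}
A zero $u$ of $F\in C^\infty(\R^2)$ is \emph{generic} if either $\partial_1F(u)\ne0$, or both $\partial_2F(u)\ne0$ and $\partial_1^2F(u)\ne0$.
\end{defn}

\begin{lem}\label{lem:fields}
\begin{enumerate}
\item Almost surely, $\gfr(0)\ne0$ and all zeros of $\gfr$ are generic.
\item Let $F=\gfr$ or $F=f_{x,T}$. The density of $(F(0),\nabla F(0))$, and each moment of each norm $\|F\|_{C^m(B(r))}$, are bounded uniformly in $x$ and large $T$.
\item Almost surely $0$ is a regular value of $f_T$, and $\E\,\ell(f_T^{-1}(0))\le CT$.
\item If $x\ne y$, then $(f_{x,T},f_{y,T})$ converges in law to a pair of independent copies of $\gfr$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each of the triples $1,\xi_1,\xi_2$ and $1,\xi_1,\xi_1^2$ is linearly independent on the unit circle, hence in $L^2(\rho_\alpha)$. So the Gaussian vectors $(\gfr,\partial_1\gfr,\partial_2\gfr)$ and $(\gfr,\partial_1\gfr,\partial_1^2\gfr)$ are non-degenerate. Apply Bulinskaya's lemma to both.

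(2) By \eqref{eq:weyl}, the covariance matrix of $(f_{x,T}(0),\nabla f_{x,T}(0))$ converges uniformly to the invertible one for $\gfr$. Also by \eqref{eq:weyl}, each derivative of $F$ has uniformly bounded variance on $B(r)$, and hence bounded moments. Now take expectations in Sobolev's inequality
\[
\|F\|_{C^m(B(r))}^p\le C_{m,p,r}\sum_{|\beta|\le m+1}\int_{B(r)}|\partial^\beta F|^p,\qquad p>2.
\]

(3) Apply Bulinskaya's lemma to $(f_T,\nabla f_T)$ in charts. In the Kac--Rice formula, $\E[f_T(x)^2]\to1$ uniformly and $\E|\nabla f_T(x)|^2\le CT^2$. Conditioning on $f_T(x)=0$ does not increase the latter.

(4) Along any sequence $T\to\infty$ the pairs are tight, by (2) and the Arzel\`a--Ascoli theorem. Their finite-dimensional distributions are Gaussian, and have the stated limit by \eqref{eq:weyl} and \eqref{eq:off}.
\end{proof}

\section{Some facts from plane geometry}

\subsection{Stability of tangencies}

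In the next two statements, $F_n\to F$ in $C^\infty(\R^2)$. The $V_n$ are vector fields, defined on discs exhausting $\R^2$, that converge to $\partial_1$ in $C^1$ on compact sets.

\begin{lem}\label{lem:curve}
Let $\gamma$ be a compact nodal component of $F$ consisting of generic zeros. Then $\tau(\gamma)\in2\Z_{>0}$. In any sufficiently thin tube about $\gamma$, the zeros of $F_n$ form, for large $n$, a single normal graph $\gamma_n$ over $\gamma$ with $\tau_{V_n}(\gamma_n)=\tau(\gamma)$. Moreover, $\gamma_n\to\gamma$ in $C^1$.
\end{lem}

\begin{proof}
Since $\nabla F\ne0$ on $\gamma$, it is a smooth closed curve. Use as coordinates the arc length $\sigma$ on $\gamma$ and the signed distance $z$ to $\gamma$. On a thin tube $\{|z|\le\delta\}$ we have $\partial_zF\ne0$, and $F$ has opposite signs on the two edges. Both properties pass to $F_n$ for large $n$, so its zeros in the tube form a graph $z=z_n(\sigma)$. As $\delta$ can be arbitrarily small, $z_n\to0$ uniformly. Then also $z_n'=-\partial_\sigma F_n/\partial_zF_n\to0$ uniformly.

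Let $G(\sigma)=\partial_1F(\gamma(\sigma))$. At a zero of $G$ we have $\gamma'=\pm e_1$, so $G'=\pm\partial_1^2F\ne0$. Thus $G$ is a function on a circle with only simple zeros, and their number $\tau(\gamma)$ is finite and even. It is positive because $\gamma$ has a highest point. Finally, $(V_nF_n)\circ\gamma_n\to G$ in $C^1$, so for large $n$ these functions have equally many zeros.
\end{proof}

\begin{cor}\label{cor:domain}
Suppose that $F(0)\ne0$, that $D(F)$ is bounded, and that its boundary consists of generic zeros. Then, for large $n$, the domains $D(F_n)$ lie in a fixed disc and $\tau_{V_n}(\Gamma(F_n))=\tau(\Gamma(F))$. Moreover, $|D(F_n)|\to|D(F)|$ and $\ell(\Gamma(F_n))\to\ell(\Gamma(F))$.
\end{cor}

\begin{proof}
The boundary of $D(F)$ consists of finitely many compact nodal components. Apply Lemma \ref{lem:curve} to each, in disjoint tubes that avoid the origin. On the part of $D(F)$ outside the tubes, $|F|$ is bounded below, so $F_n$ has no zeros there for large $n$. Hence $D(F_n)$ is exactly the region obtained from $D(F)$ by moving each boundary curve $\gamma$ to $\gamma_n$. All the assertions follow.
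\end{proof}

\subsection{A lower bound for the area of a nodal domain}

\begin{lem}\label{lem:disc}
Let $F(0)\ne0$, and let $A\ge1$ bound $|F|$, $|\nabla F|$ and the operator norm of the Hessian of $F$ on $B(3)$. Then
\[
|D(F)\cap B(3)|\ge\pi\,\frac{|F(0)|+|\nabla F(0)|^2}{A^2}.
\]
\end{lem}

\begin{proof}
We may assume that $a=F(0)>0$. Put $b=\nabla F(0)$ and $r^2=2a/A+|b|^2/A^2$. By Taylor's formula, on $B(3)$,
\[
F(u)\ge a+\langle b,u\rangle-\frac A2|u|^2=\frac A2\big(r^2-|u-b/A|^2\big).
\]
The open disc of radius $r$ about $b/A$ contains the origin. It lies in $B(3)$, since $|b|/A\le1$ and $r^2\le3$. Therefore it lies in $D(F)$, and its area is $\pi r^2\ge\pi(a+|b|^2)/A^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:count} (1): support of the limit distribution}\label{sec:support}

\begin{prop}\label{prop:example}
For every $k\in2\Z_{>0}$, some $H\in\Sc$ has a bounded nodal domain whose boundary is a single closed curve $\gamma$ of generic zeros with $\tau(\gamma)=k$.
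\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:count} (1) assuming Proposition \ref{prop:example}]
By Lemmas \ref{lem:fields} (1) and \ref{lem:curve}, $\nu_\alpha$ vanishes outside $2\Z_{>0}$. Given $k\in2\Z_{>0}$, take $H$ as above. Since $\gfr$ is stationary, $\Sc$ is translation invariant, so we may assume that the domain in question is $D(H)$. By Corollary \ref{cor:domain}, all $F$ in a neighbourhood of $H$ have $D(F)$ bounded and $\tau(\Gamma(F))=k$. This neighbourhood contains $\gfr$ with positive probability, so $\nu_\alpha(\{k\})>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Write $u=(s,t)$.

\smallskip
\emph{Step 1: two elements of $\Sc$.} For every $\alpha$, each unit vector $\xi$ lies in the support of $\rho_\alpha$. Letting $a\,d\rho_\alpha$ concentrate at $\pm\xi$, we see that the closed linear space $\Sc$ contains the plane waves $\cos\langle u,\xi\rangle$ and $\sin\langle u,\xi\rangle$. It therefore contains
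\[
t\,q(u)=\frac1{2\pi}\int_0^{2\pi}\sin\theta\,\sin(s\cos\theta+t\sin\theta)\,d\theta,\qquad q(u):=\frac{J_1(|u|)}{|u|}.
\]
Let $\lambda=3.83\ldots$ be the first positive zero of the Bessel function $J_1$. Then $J_1'(\lambda)<0$, and the smooth function $q$ is positive for $|u|<\lambda$ and negative for $\lambda<|u|\le4$.

Let $P(s)=2-\mathsf T_k(cs)$, where $\mathsf T_k$ is the Chebyshev polynomial of degree $k$ and $c>0$ is fixed by $\mathsf T_k(c\lambda)=2$. As $k$ is even, $P$ has simple zeros at $\pm\lambda$, is positive between them and is negative outside. It has exactly $k-1$ critical points, all non-degenerate and in $(-\lambda,\lambda)$. In particular, $q(s,0)/P(s)$ is smooth and positive on $[-4,4]$.

The plane waves restrict on $\{t=0\}$ to $\cos\omega s$ and $\sin\omega s$ with $|\omega|\le1$. The closed span of these in $C^2[-4,4]$ contains all monomials, by differentiation in $\omega$ at $0$, so it is the whole space. Choose $h\in\Sc$ with $p(s):=h(s,0)$ sufficiently $C^2$-close to $q(s,0)/P(s)$. Then $p>0$ on $[-4,4]$, and
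\[
\psi(s):=q(s,0)/p(s)
\]
has exactly $k-1$ critical points $s_1,\dots,s_{k-1}$ in $[-4,4]$, all non-degenerate and in $(-\lambda,\lambda)$.

We will show that $H=tq-\epsilon h$ works for small $\epsilon>0$, by examining its zeros in the half-disc $U=\{|u|\le4,\ t\ge0\}$.

\smallskip
\emph{Step 2: there are $k$ tangencies in $U$.} Write $h=p\cdot(1+tm)$, where $m$ is smooth near $U$. Then
\[
H=p\cdot(tQ_\epsilon-\epsilon),\qquad Q_\epsilon:=q/p-\epsilon m.
\]
For $\epsilon>0$ every zero of $H$ in $U$ has $t\ne0$, so $H=\partial_sH=0$ is equivalent to
\begin{equation}\label{eq:system}
tQ_\epsilon=\epsilon,\qquad\partial_sQ_\epsilon=0.
\end{equation}
Put $X=\partial_t(tQ_\epsilon)$ and $Y=\partial_s^2Q_\epsilon$. At a solution of \eqref{eq:system}, the Jacobian of this system equals $-XY$, and
\begin{equation}\label{eq:XY}
\partial_tH=pX,\qquad\partial_s^2H=p\,tY.
\end{equation}
For $\epsilon=0$, a solution of \eqref{eq:system} in $U$ satisfies either $t=\psi'(s)=0$ or $q=\partial_sq=0$. There are exactly $k$ of these:
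\[
\begin{array}{lll}
(s_i,0),&\text{where }X=\psi(s_i)>0,&Y=\psi''(s_i)\ne0;\\[3pt]
(0,\lambda),&\text{where }X=J_1'(\lambda)/p(0)<0,&Y=J_1'(\lambda)/(\lambda^2p(0))\ne0.
\end{array}
\]
By the implicit function theorem and compactness, for small $\epsilon>0$ the system has exactly one solution near each of these points, and no other solution in $U$. The solutions near $(s_i,0)$ have $t=\epsilon/Q_\epsilon>0$, so they lie in $U$. Thus $H$ has exactly $k$ horizontal tangencies in $U$. By \eqref{eq:XY}, all its zeros in $U$ are generic, and $\partial_tH<0$ at exactly one of the tangencies.

\smallskip
\emph{Step 3: they lie on one curve.} On $\partial U$ we have $tq\le0$, with equality only on the diameter, near which $h>0$. So $H<0$ on $\partial U$ for small $\epsilon>0$, and the zeros of $H$ in $U$ form finitely many smooth closed curves. Along each curve, $\nabla H$ points always inwards or always outwards. Hence either its highest or its lowest point is a tangency with $\partial_tH<0$. There is only one such tangency, so there is only one curve $\gamma$. It carries all $k$ tangencies, and its interior is a nodal domain.
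\end{proof}

\section{Riemannian scenario: local results}\label{sec:local}

\subsection{Local setting and statement of the main local result}

Fix $S\subseteq\Nb$ and $R>0$. Let $r_0$ be a quarter of the injectivity radius of $\M$, and let $T>R/r_0$. By Lemma \ref{lem:fields} (3), the nodal set of $f_T$ is almost surely a finite union of disjoint smooth closed curves.

Call a component $\gamma$ \emph{short} if $\ell(\gamma)<R/T$. Such a curve lies in a geodesic disc of radius $R/(2T)$. It has the same Jordan interior in all geodesic discs of radius at most $r_0$ that contain it, since any two of these lie in a common disc of radius $3r_0$. Let $D_\gamma$ be the nodal domain adjacent to $\gamma$ from the inside. It has diameter at most $R/T$, and $\gamma$ is its outer boundary. In particular, the domains $D_\gamma$ are pairwise disjoint. Define
\[
w_T(\gamma)=\Big(1-\frac{T\ell(\gamma)}R\Big)_+\one\{\tau_V(\gamma)\in S\},\qquad
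W_T(x)=\sum_{\gamma\text{ short}}w_T(\gamma)\,\frac{\one\{x\in D_\gamma\}}{T^2\vol(D_\gamma)}.
\]
At most one term of the sum is non-zero, and $W_T(x)$ is determined by $f_{x,T}$. Since $w_T(\gamma)=0$ unless $\gamma$ is short,
\begin{equation}\label{eq:identity}
T^2\int_\M W_T(x)\,dx=\sum_\gamma w_T(\gamma).
\end{equation}
The planar counterpart of $W_T(x)$ is
\[
W(F)=\Big(1-\frac{\ell(\Gamma(F))}R\Big)_+\frac{\one\{\tau(\Gamma(F))\in S\}}{|D(F)|},
\]
with $W(F)=0$ if $D(F)$ is unbounded.

\begin{rem}
All these quantities are measurable. On the almost sure set of Lemma \ref{lem:fields} (1), Corollary \ref{cor:domain} shows that boundedness of $D(F)$ is an open condition, under which $|D(F)|$, $\ell(\Gamma(F))$ and $\tau(\Gamma(F))$ are continuous. On $\M$, as long as $0$ is a regular value, the components move smoothly with the coefficient vector $c=(c_j)_{j\in\Lambda_T}$. Locally in $c$, the set $\{c:\tau_V(\gamma)\ge k\}$ is then $\sigma$-compact, being the projection of the $\sigma$-compact set of tuples $(c,x_1,\dots,x_k)$ with distinct tangency points $x_i\in\gamma$.
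\end{rem}

\begin{prop}\label{prop:local}
\begin{enumerate}
\item We have $\E[|D(\gfr)|^{-3/2}]\le C$, and $\E[W_T(x)^{3/2}]\le C$ for all $x\in\M$ and all large $T$.
\item If $x\ne y$ and $V(x),V(y)\ne0$, then $(W_T(x),W_T(y))$ converges in law to a pair of independent copies of $W(\gfr)$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:local}}

\begin{proof}[Proof of (1)]
Let $F=\gfr$ or $F=f_{x,T}$. Let $A$ be the least constant allowed in Lemma \ref{lem:disc}, and put $Z=|F(0)|+|\nabla F(0)|^2$. For large $T$, the map $\phi_{x,T}$ is injective on $B(3)$ with Jacobian at least $T^{-2}/2$, and it maps $D(F)$ into the nodal domain of $x$. So the lemma bounds $|D(\gfr)|^{-1}$, respectively $W_T(x)$, by $A^2/Z$.

By Lemma \ref{lem:fields} (2), for all $\delta>0$,
\[
\prob(Z<\delta)\le\prob\big(|F(0)|<\delta,\ |\nabla F(0)|<\sqrt\delta\,\big)\le C\delta^2.
\]
Hence $\E[Z^{-7/4}]\le C$. The same lemma bounds the moments of $A$, and H\"older's inequality gives
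\[
\E\big[(A^2/Z)^{3/2}\big]\le\E[A^{21}]^{1/7}\,\E[Z^{-7/4}]^{6/7}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (2)]
Let $T_n\to\infty$. By Lemma \ref{lem:fields} (4) and Skorokhod's representation theorem \cite[Theorem 6.7]{Bi}, we may assume that $(f_{x,T_n},f_{y,T_n})$ converges almost surely to a pair of independent copies of $\gfr$. Write $F_n=f_{x,T_n}$, and let $F$ be its limit. By symmetry and Lemma \ref{lem:fields} (1), it suffices to show that $W_{T_n}(x)\to W(F)$ whenever $F(0)\ne0$ and all zeros of $F$ are generic.

Suppose that $D(F)$ is unbounded. Then it contains a path from the origin to $\partial B(2R)$, on which $F_n$ has no zeros for large $n$. The nodal domain of $x$ thus has diameter greater than $R/T_n$, and $W_{T_n}(x)=0=W(F)$.

Suppose that $D(F)$ is bounded. In the coordinates $\phi_{x,T_n}$, the metric $T_n^2g$ converges to the Euclidean metric, and the vector field $V/(T_n|V(x)|)$ converges to $\partial_1$, smoothly on compact sets. So Corollary \ref{cor:domain} applies. For large $n$, the images $D_n$ and $\gamma_n$ of $D(F_n)$ and $\Gamma(F_n)$ in $\M$ are the nodal domain of $x$ and its outer boundary, and
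\[
T_n^2\vol(D_n)\to|D(F)|,\qquad T_n\ell(\gamma_n)\to\ell(\Gamma(F)),\qquad\tau_V(\gamma_n)=\tau(\Gamma(F)).
\]
We have $W_{T_n}(x)=w_{T_n}(\gamma_n)/(T_n^2\vol(D_n))$, both sides being zero if $\gamma_n$ is not short. This tends to $W(F)$.
\end{proof}

\section{Proof of Theorem \ref{thm:count} (2): global results}\label{sec:global}

\begin{proof}
The measure $\nu_\alpha$ is finite by Proposition \ref{prop:local} (1). Keep $S$ and $R$ fixed, and for $L>0$ put
\[
Y_T(x)=\min(W_T(x),L)-\E\min(W(\gfr),L).
\]
Then $|Y_T|\le L$. Since $V\ne0$ almost everywhere, Proposition \ref{prop:local} (2) gives $\E[Y_T(x)Y_T(y)]\to0$ for almost every $(x,y)$. By bounded convergence,
\[
\E\Big[\Big(\int_\M Y_T(x)\,dx\Big)^2\Big]=\int_\M\int_\M\E[Y_T(x)Y_T(y)]\,dx\,dy\to0.
\]
For $z\ge0$ we have $0\le z-\min(z,L)\le z^{3/2}L^{-1/2}$. So, by Proposition \ref{prop:local} (1), the truncation changes $W_T(x)$ and $W(\gfr)$ by at most $CL^{-1/2}$ in mean. Letting $T\to\infty$ and then $L\to\infty$, we obtain
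\begin{equation}\label{eq:lln}
\E\left|\frac1{\vol(\M)}\int_\M W_T(x)\,dx-\E W(\gfr)\right|\to0.
\end{equation}

It remains to remove the length cut-off. Since $0\le1-(1-z)_+\le z$ for $z\ge0$, the identity \eqref{eq:identity} gives
\[
0\le\nod_V(f_T,S)-T^2\int_\M W_T(x)\,dx\le\frac TR\,\ell(f_T^{-1}(0)).
\]
The right-hand side has expectation at most $CT^2/R$ by Lemma \ref{lem:fields} (3). Together with \eqref{eq:lln}, this yields
\[
\limsup_{T\to\infty}\E\left|\frac{\nod_V(f_T,S)}{T^2\vol(\M)}-\nu_\alpha(S)\right|\le\frac CR+\big|\E W(\gfr)-\nu_\alpha(S)\big|.
\]
As $R\to\infty$, the variable $W(\gfr)$ increases to the integrand in \eqref{eq:nu}, so the right-hand side tends to $0$. This proves Theorem \ref{thm:count}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
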